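# Optimal Möbius Transformations in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bern and Eppstein showed that, in fixed dimension, a Möbius transformation maximizing the smallest of $n$ spheres in a ball can be found in linear time. We solve this problem exactly in time linear in $n$ and polynomial in the dimension and bit length. We also answer the first three open problems of their paper. We give an optimal deterministic $O(n\log n)$ algorithm for separating points in every fixed dimension, and a linear-time algorithm for choosing a Klein model. For balancing the radii of arbitrary spheres we give algorithms and lower bounds, which conditionally match in the plane.

## 1. Introduction

Let $B$ be the closed unit ball of $\mathbb R^d$, $d\ge2$. Until Section 5, a *sphere* may have any dimension from $0$ to $d-1$. A 0-sphere is a pair of distinct points, and its radius is half their distance. Fix positive weights $w_1,\dots,w_n$.

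**Problem R.** Given spheres $S_1,\dots,S_n\subseteq B$, find a Möbius transformation $T$ with $T(B)=B$ that maximizes $\min_i \operatorname{rad}(TS_i)/w_i$.

**Problem K.** Given $n$ segments in hyperbolic $d$-space, find a Klein model that maximizes $\min_i \ell_i/w_i$, where $\ell_i$ is the Euclidean length of segment $i$ in the model.

Möbius transformations of $\partial B$ extend to $B$. So Problem R includes maximizing the minimum radius or edge length, both in the ball and on the sphere.

If all the $S_i$ contain a point $q\in\partial B$, then every radius tends to its upper bound $1$ as $T^{-1}(0)$ tends radially to $q$. We exclude this trivial case.

### Previous results

Bern and Eppstein [BE] proved the following for fixed $d$.

* Problem R takes $O(n)$ time for codimension-one spheres of $B$ or of $\partial B$, and for pairs of points (their Theorems 1, 2, 3 and 6).
* The minimum distance among *all* pairs of $n$ points can be maximized in $O(n\log n)$ time. Their algorithm is deterministic on $\mathbb S^2$ and in the disk, but randomized in higher dimensions (Theorems 4–6).

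Their method, surveyed in [E], uses LP-type algorithms and gives no bound polynomial in $d$. For spheres of equal hyperbolic radius, Problem R is the hyperbolic minimum enclosing ball problem. For that special case, Nielsen and Hadjeres [NH] gave an approximation scheme, and Hirai, Nieuwboer and Walter [HNW] gave a high-precision interior-point method.

Open Problems 1–3 of [BE] ask for efficient algorithms for:

1. minimizing the ratio of largest to smallest radius, with no containing ball;
2. the all-pairs problem on $\mathbb S^d$, $d\ge3$, deterministically;
3. Problem K.

I know of no earlier solution to these problems.

### New results

Rational input for Problem R specifies each sphere by its center, squared radius and affine hull. For Problem K it specifies the endpoints in the Poincaré ball. Let $L$ bound the bit length of each input number.

**Theorem 1.**

(a) With $d$ part of the input, Problems R and K can be solved within a factor $1+\varepsilon$ in deterministic time $n\cdot\mathrm{poly}(d,L,\log(1/\varepsilon))$.

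(b) Problem R with unit weights can be solved **exactly** in deterministic time $n\cdot\mathrm{poly}(d,L)$ in the settings of [BE, Theorems 1 and 2]:

* (i) $(d-1)$-spheres in $B$ with rational centers and radii;
* (ii) spheres $\{x\in\partial B:a_i\cdot x=b_i\}$ with $a_i,b_i$ rational and $|a_i|^2-b_i^2=1$.

The coordinates of the optimal point $T^{-1}(0)$ lie in a field of degree at most two over $\mathbb Q$.

(c) For fixed $d$, Problems R and K can be solved exactly in deterministic time $O(n)$.

Part (c) is new for Problem K and for spheres of intermediate dimension.

**Theorem 2.** Every set $P$ of $n$ points in $\mathbb R^d$ carries a Möbius-invariant graph of maximum degree at most $13^d$ that contains every closest pair of every Möbius image of $P$ in $\mathbb R^d$. For fixed $d$, a supergraph with $O(n)$ edges can be built deterministically in $O(n\log n)$ time.

Consequently, the all-pairs problem in $B$ or on $\partial B$ can be solved deterministically in $O(n\log n)$ time. This is optimal for algebraic computation trees.

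For $(d-1)$-spheres $S_1,\dots,S_n\subset\mathbb R^d$, define
$$\rho^*=\min_T\ \frac{\max_i\operatorname{rad}(TS_i)}{\min_i\operatorname{rad}(TS_i)},$$
where $T$ ranges over all Möbius transformations. We assume only that no point lies on all the spheres. Without this assumption the minimum need not exist.

**Theorem 3.**

(a) An optimal $T$ can be found in time $O(n^{2+\varepsilon})$ for $d=2$, and in expected time $O(n^{d+1}\log^2n)$ for every fixed $d$.

(b) For $d=2$, the problem needs $\Omega(n\log n)$ steps in algebraic computation trees.

(c) For $0<\varepsilon<1$, an $O(n^{2-\varepsilon})$ algorithm for $d=2$ would give, for every fixed $k\ge4$, a randomized $\tilde O(n^{2-\varepsilon})$ algorithm for detecting a $k$-term arithmetic progression among $n$ polynomially bounded integers.

(d) With $d$ part of the input, approximating $\rho^*$ within $n^{1-\varepsilon}$ is NP-hard. Under the Exponential Time Hypothesis (ETH), there is no exact $f(d)\,n^{o(d)}$ algorithm.

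By (c), the planar exponent is optimal under the $k$-AP hypothesis, which Fischer [F] uses for geometric problems in place of the refuted 3SUM hypothesis [AV]. We do not determine the best exponent for $d\ge3$, and Theorem 1(b) is not a strongly polynomial bound.

**Model.** Theorem 1(a,b) counts bit operations. The fixed-dimensional algorithms use a real RAM that finds roots of constant-degree polynomials. Thus, as in [BE], semialgebraic problems of constant size take constant time.

For the tree lower bounds we use Ben-Or's theorem [B]: deciding membership in a subset of $\mathbb R^n$ with $C$ connected components takes $\Omega(\log C-n)$ steps. Its proof allows these root operations, since each adds $O(1)$ variables and conditions of bounded degree.

## 2. Reciprocal size is convex

We use the classical Lorentz model of inversive geometry [W]. On $\mathbb R\times\mathbb R^d\times\mathbb R$ put
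$$\langle X,Y\rangle=-x_0y_0+x\cdot y+x_{d+1}y_{d+1},$$
$$\hat p=\Big(\tfrac{|p|^2+1}2,\ p,\ \tfrac{|p|^2-1}2\Big),\qquad e_\infty=(1,0,1).$$
Then $\langle\hat p,\hat q\rangle=-|p-q|^2/2$ and $\langle\hat p,e_\infty\rangle=-1$. The null lines are spanned by the vectors $\hat p$ and $e_\infty$. A Möbius transformation $T$ acts on them by a time-preserving linear isometry $G_T$.

Let $S$ be a $k$-sphere with center $c$ and radius $r$. Write its affine hull as $\{a_j\cdot x=b_j:1\le j\le d-k-1\}$, with the $a_j$ orthonormal. Put
$$s=\frac{\hat c-\frac{r^2}2e_\infty}{r},\qquad h_j=(b_j,a_j,b_j).$$
These vectors are orthonormal, and
$$\langle s,\hat p\rangle=\frac{r^2-|p-c|^2}{2r},\quad \langle h_j,\hat p\rangle=a_j\cdot p-b_j,\quad \langle s,e_\infty\rangle=-\frac1r,\quad\langle h_j,e_\infty\rangle=0.\tag{1}$$
By counting dimensions, their span $N_S$ is $\{\hat p:p\in S\}^\perp$. Hence $N_{TS}=G_TN_S$.

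Let $\Pi_S$ be the orthogonal projection onto the positive definite space $N_S$. By (1), $\|\Pi_Se_\infty\|=1/r$. Applying this to $TS$ gives
$$1/\operatorname{rad}(TS)=\|\Pi_S\,G_T^{-1}e_\infty\|.\tag{2}$$

Write $z=(z_0,z')\in\mathbb R^{1+d}$ and $o=(1,0)$, and set
$$H=\{z:z_0=\sqrt{1+|z'|^2}\},\qquad K=\{z:z_0\ge\sqrt{1+|z'|^2}\}.$$
Here $H$ is hyperbolic space, with $\cosh\operatorname{dist}(z,y)=-\langle z,y\rangle$. The set $K=\{\lambda z:\lambda\ge1,\ z\in H\}$ is convex.

Transformations preserving $B$ have $G_T=\operatorname{diag}(g,1)$. The *viewpoint* of $T$ is $z=g^{-1}o\in H$. It determines $T$ up to an orthogonal map, and $T^{-1}(0)=z'/(1+z_0)$. By (2), the reciprocal radius of $TS$ is
$$f_S(z)=\|\Pi_S(z,1)\|.$$
We use this formula to define $f_S$ on all of $K$.

**Lemma 4.** If $S\subseteq B$, then $f_S$ is convex on $K$. For $z\in H$ and $\lambda\ge1$,
$$f_S(\lambda z)-1\ \ge\ \frac{\lambda+1}2\,(f_S(z)-1)\ \ge\ 0.\tag{3}$$

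*Proof.* The function is a Euclidean norm of an affine map, so it is convex.

For (3), apply a transformation of $B$ so that $z=o$. Then $f_S(o)=1/r$ with $r\le1$. Since $(\lambda o,1)=e_\infty+(\lambda-1)(1,0,0)$,
$$f_S(\lambda o)\ge|\langle s,(\lambda o,1)\rangle|=\frac1r+(\lambda-1)\frac{1+|c|^2-r^2}{2r}\ge\frac1r+\frac{\lambda-1}2\Big(\frac1r-1\Big).\qquad\square$$

**Lemma 5.** The reciprocal Klein length of a segment, as a function of the viewpoint, extends to a convex function $f$ on $K$ with $f(\lambda z)\ge f(z)$ for $\lambda\ge1$.

*Proof.* Choose Lorentz coordinates $z=(z_0,z_1,y)$ in which the endpoints are $u,v=(\cosh\delta,\pm\sinh\delta,0)$, with $\delta>0$. For $z\in H$ put
$$\alpha=-\langle u,z\rangle,\qquad\beta=-\langle v,z\rangle,\qquad m=\sqrt{z_0^2-z_1^2}=\sqrt{1+|y|^2}.$$
The Klein model with viewpoint $z$ is central projection onto the tangent plane of $H$ at $z$. So the length is $\|u/\alpha-v/\beta\|$. Direct expansion gives
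$$\beta u-\alpha v=\sinh2\delta\cdot(z_1,z_0,0),\qquad\alpha\beta=z_0^2+m^2\sinh^2\delta.$$
The reciprocal length is therefore
$$f(z)=\frac1{\sinh2\delta}\left(\frac{z_0^2}{\sqrt{z_0^2-z_1^2}}+\sinh^2\delta\,\sqrt{1+|y|^2}\right).\tag{4}$$

Use (4) on all of $K$, where $z_0^2-z_1^2\ge1$. The function $\sqrt{z_0^2-z_1^2}$ is concave there. The function $(x,t)\mapsto x^2/t$ is convex and nonincreasing in $t>0$. So the first term is convex, and the second clearly is. Both are nondecreasing along rays. $\square$

In either problem, let $f_i$ be the function of object $i$, and put $F=\max_iw_if_i$. Lemmas 4 and 5 give
$$\inf_HF=\inf_KF.\tag{5}$$
Moreover, scaling a point of $K$ onto $H$ never increases $F$. Both problems are thus ordinary convex programs in $d+1$ variables.

## 3. Proof of Theorem 1

In this section, "poly" means a polynomial in $d$ and $L$, independent of $n$. We use the standard bit-size bounds of rational linear algebra. In particular, the nonzero eigenvalues of a symmetric rational matrix of polynomial bit size have absolute value at least $2^{-\mathrm{poly}}$.

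**Lemma 6.** In one pass over the input we can find a set $I$ of at most $d+1$ indices such that $F_I=\max_{i\in I}w_if_i$ has compact sublevel sets on $H$. For rational input, $z\in H$ and $F_I(z)\le t$ imply $z_0\le2^{\mathrm{poly}}(1+t)$.

*Proof.* For Problem K take $I=\{1\}$. By (4), $f_1\ge z_0/\sinh2\delta$ in the coordinates of Lemma 5. The coordinate change and its inverse have norm at most $2^{\mathrm{poly}}$.

For Problem R let
$$W=\{X:x_{d+1}=0\}\cap\bigcap_i\ker\Pi_{S_i}.$$
By (1), a nonzero null vector in $W$ would represent a point of $\partial B$ on every $S_i$. There is no such point, so the Lorentz form is definite on $W$.

Scan the spheres, and put $i$ in $I$ whenever it lowers the dimension of the running intersection. Then
$$M(X)=x_{d+1}^2+\sum_{i\in I}\|\Pi_{S_i}X\|^2$$
is positive semidefinite with kernel $W$.

Suppose $F_I(z)\le t$. Split the null vector $X=(z,1)$ as $U+V$, where $U\in W$ and $V$ is Euclidean-orthogonal to $W$. The bound on $M(X)=M(V)$ gives $|V|\le C(1+t)$. Definiteness and $\langle X,X\rangle=0$ give
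$$C^{-1}|U|^2\le|\langle U,U\rangle|\le2|U||V|+|V|^2.$$
Here $C$ depends only on the input, and $C\le2^{\mathrm{poly}}$ for rational input. This bounds $|U|$, and hence $z_0$. $\square$

In particular, the minimum $F^*$ in (5) is attained at some $z^*\in H$.

**Lemma 7.** In Problem R with unit weights, every $z\in H$ satisfies
$$F(z)-1\ge(F^*-1)\cosh\tfrac12\operatorname{dist}(z,z^*).$$
If $F^*>1$, then $z^*$ is the only minimizer in $K$.

*Proof.* The midpoint $(z+z^*)/2$ lies in $\lambda H$, where $\lambda=\cosh\frac12\operatorname{dist}(z,z^*)$. Convexity and (3) give
$$\frac{F(z)+F^*}2-1\ge\frac{\lambda+1}2(F^*-1),$$
which rearranges to the inequality. If $F^*>1$, then (3) also rules out minimizers in $K\setminus H$. $\square$

### Part (a)

By Lemma 6 with $t=F(o)$, we have $z_0^*\le R$ for a known $R$ with $3\le R\le2^{\mathrm{poly}}$. Put $K_R=K\cap\{z_0\le R\}$. The explicit formulas show that on $K_R$ the function $F$ is $2^{\mathrm{poly}}$-Lipschitz and is bounded by a known $Y\le2^{\mathrm{poly}}$. It can be evaluated within $\eta$ in time $n\cdot\mathrm{poly}(d,L,\log(1/\eta))$.

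Consider the convex body
$$E=\{(z,y):z\in K_R,\ F(z)\le y\le Y+2\}.$$
It has diameter at most $2^{\mathrm{poly}}$ and contains the ball of radius $1/2$ about $(2o,Y+1)$. Evaluating $F$ gives a weak membership oracle for it.

For a convex body with known inner and outer balls and a weak membership oracle, weak linear optimization takes oracle-polynomial time [GLS, §4.3]. We thus obtain a point within $\eta$ of $E$ whose $y$-coordinate exceeds that of any point $\eta$-deep in $E$ by at most $\eta$. Contracting toward the center of the inner ball by a factor $1-O(\eta)$ handles both tolerances. It yields $z\in K_R$ with $F(z)\le F^*+2^{\mathrm{poly}}\eta$.

Since $F^*\ge\frac12\min_iw_i$, it suffices to take $\eta=\varepsilon\,2^{-\mathrm{poly}}$. Finally, scale $z$ onto $H$ and round $z'/(1+z_0)$ to $\mathrm{poly}+O(\log(1/\varepsilon))$ bits. $\square$

### Part (b)

In case (i), $f_i=|\langle s_i,(z,1)\rangle|$. In case (ii), $N_{S_i}$ has the orthonormal basis $(0,0,1)$, $(b_i,a_i,0)$, so
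$$f_i^2=1+(a_i\cdot z'-b_iz_0)^2.$$
In both cases $F$ is a strictly increasing function of $\max_jg_j$, for $2n$ rational affine functions $g_j$.

First consider $F^*=1$. In case (i) every sphere would equal $\partial B$, which is excluded. In case (ii), $F^*=1$ holds exactly when $W$ contains a vector of negative square. Since $W$ is definite, it is then a line. Gaussian elimination detects this case, and normalization gives $z^*$.

Now assume $F^*>1$. Call $g_j$ *active* if it attains the maximum at $z^*$. Let $A$ be the affine space on which all active functions are equal. Let $V$ be the space of directions along which all of them are constant. Then $V$ has codimension at most one in the direction space of $A$.

We claim that $V\perp z^*$ in the Lorentz form. Suppose $v\in V$ and $\langle v,z^*\rangle\ne0$. Then $z^*+tv\in K$ for small $t$ of a suitable sign. This point has the same value of $F$, contradicting Lemma 7.

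It follows that $V$ is positive definite, so $V\cap V^\perp=0$. Hence $A\cap V^\perp$ is a point or a line, and it contains $z^*$. Each of $A$ and $V$ is defined by at most $d+1$ of its equations, so this point or line is rational of polynomial bit size.

The quadric $\langle z,z\rangle=-1$ contains no line. Therefore $z^*$ is obtained from a nonzero equation of degree at most two. Its coordinates and $(F^*)^2$ lie in one field of degree at most two, and their minimal polynomials have polynomial bit size. In particular, $F^*-1\ge2^{-\mathrm{poly}}$.

By Lemma 7, part (a) now approximates $z^*$ to any polynomial number of bits in time $n\cdot\mathrm{poly}$. An algebraic number of degree at most two and height at most $h$ can be recovered in polynomial time from $O(\log h)$ bits of precision [KLL]. Apply this to each coordinate. $\square$

### Part (c)

Each point of a geodesic segment in $H$ is obtained by scaling down a point of its chord. So Lemmas 4 and 5 show that the sublevel sets of $f_i$ on $H$ are geodesically convex. In Klein coordinates, the functions $\psi_i=\max(w_if_i,F_I)$ therefore have compact convex sublevel sets.

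Minimizing the maximum of such functions, with lexicographic tie-breaking, is an LP-type problem of dimension at most $2d+1$ [ABE]. Chazelle and Matoušek [CM] solve LP-type problems of constant dimension in deterministic linear time. They require constant-time primitives, and violator sets from a range space whose traces on any $m$ constraints can be listed in time $m^{O(1)}$.

Here the violator sets have the form $\{i:\psi_i(z)>t\}$. These conditions are semialgebraic of constant complexity in $(z,t)$, so both requirements hold. $\square$

## 4. Proof of Theorem 2

On $\mathbb S^2$, Bern and Eppstein restrict attention to Delaunay edges. In higher dimensions there can be quadratically many of these, so we use a different graph.

Write $|pq|$ for Euclidean distance. Let $\Gamma(P)$ consist of the pairs $\{p,q\}$ such that
$$|pq|\,|rs|\le3\,|pr|\,|qs|\qquad\text{for all }r,s\in P\setminus\{p,q\}.\tag{6}$$
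Inversion in a unit sphere centered at $c$ satisfies $|x'y'|=|xy|/(|cx||cy|)$. Hence (6) is Möbius-invariant.

**Closest pairs are edges.** If $\{p,q\}$ is a closest pair, then
$$|pq||rs|\le|pq|\,(|pr|+|pq|+|qs|)\le3|pr||qs|.$$
By invariance, $\Gamma(P)$ contains every closest pair of every image of $P$.

**The degree is bounded.** Invert about $p$. Let $P'$ be the image of $P\setminus\{p\}$, and let $\Delta$ be its diameter. We may assume $n\ge3$.

For a neighbor $q$ of $p$, condition (6) becomes $|r's'|\le3|q's'|$. So, for each $s'\ne q'$, all of $P'$ lies within $3|q's'|$ of $s'$. This gives $|q's'|\ge\Delta/6$.

The open balls of radius $\Delta/12$ about the images of the neighbors are therefore disjoint. They lie in a ball of radius $13\Delta/12$, so there are at most $13^d$ of them.

**Construction.** Callahan and Kosaraju [CK] construct, in deterministic time $O(n\log n)$, a binary tree with leaf set $P$ and a list of $O(n)$ pairs of nodes. Identifying nodes with their leaf sets:

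* each listed pair $(A,C)$ has $\operatorname{dist}(A,C)\ge2\max(\operatorname{diam}A,\operatorname{diam}C)$;
* any two distinct points lie on opposite sides of some listed pair.

Call $q\in C$ *isolated in $C$* if $|qs|\ge\operatorname{diam}(C)/9$ for all $s\in C\setminus\{q\}$.

*Claim.* If $(A,C)$ is listed, $p\in A$, $q\in C$ and $\{p,q\}\in\Gamma(P)$, then $p$ is isolated in $A$ and $q$ is isolated in $C$.

To see this, let $r,s\in C\setminus\{q\}$. Then $|pr|\le|pq|+\operatorname{diam}C\le\frac32|pq|$, so (6) gives $|rs|\le\frac92|qs|$. Thus all of $C$ lies within $\frac92|qs|$ of $s$, and $\operatorname{diam}C\le9|qs|$. The argument for $p$ is symmetric.

We compute lists $\Lambda(C)$ from the leaves upward. A leaf's list is its single point. At an internal node $C$, let $\ell$ be the longest side of its bounding box. Take the union of the children's lists, and keep the points at distance at least $\ell/9$ from every other point of that union.

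By packing, each list has size $O(1)$, so each node takes constant time. A point isolated in $C$ is isolated in the child containing it, and it survives at $C$ because $\ell\le\operatorname{diam}C$. By induction, $\Lambda(C)$ contains all points isolated in $C$.

The union of $\Lambda(A)\times\Lambda(C)$ over the listed pairs is therefore a supergraph of $\Gamma(P)$ with $O(n)$ edges. Under every transformation of $B$, its shortest edge is a closest pair. Apply Theorem 1(c) to its edges. For $n\ge3$ the excluded trivial case cannot occur, since three points of $B$ cannot have all distances close to $2$.

**Lower bound.** Parametrize a great circle of $\partial B$ by
$$\gamma(t)=\Big(\frac{1-t^2}{1+t^2},\frac{2t}{1+t^2}\Big),\qquad|\gamma(s)-\gamma(t)|=\frac{2|s-t|}{\sqrt{(1+s^2)(1+t^2)}}.$$
Put $u=\gamma(1)$, $v=\gamma(1+\frac1{2n})$ and $\delta=|uv|\le\frac1{2n}$. Let
$$Y=\{t\in[0,\tfrac12]^n:|\gamma(t_i)-\gamma(t_j)|\ge\delta\text{ for all }i\ne j\}.$$
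This set contains every permutation of $(i/2n)_{i=1}^n$ and has positive distance from the hyperplanes $t_i=t_j$. So it has at least $n!$ components, and this remains true after adding any points of those hyperplanes.

Given distinct $t_i\in[0,\frac12]$, take $P=\{\gamma(t_i)\}_i\cup\{\pm u,\pm v\}$. The four added points are farther than $\delta$ from every $\gamma(t_i)$.

First consider only the pairs $\{u,v\}$ and $\{-u,-v\}$. Their function $F$ is invariant under $z'\mapsto-z'$. By Lemma 4, $F(z)\ge F(z_0o)\ge F(o)=2/\delta$. By Lemma 7, every viewpoint other than $o$ makes one of these pairs shorter than $\delta$. So if $t\in Y$, then $o$ is the unique optimal viewpoint for $P$.

If $t\notin Y$, every closest pair $x,y$ of $P$ lies on $\gamma([0,\frac12])$, where first coordinates are positive. Moving $T^{-1}(0)$ to $a=\eta e_1$ multiplies their distance by
$$\frac{1-|a|^2}{|x-a||y-a|}=1+\eta(x_1+y_1)+O(\eta^2).$$
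Hence $o$ is not optimal.

An optimal transformation therefore decides membership in $Y$, and Ben-Or's theorem gives $\Omega(n\log n)$. $\square$

## 5. Proof of Theorem 3

All spheres now have dimension $d-1$. Let $p=T^{-1}(\infty)$. By (1) and (2), the reciprocal radii of the $TS_i$ are proportional to
$$\kappa_i(p)=\frac{\big||p-c_i|^2-r_i^2\big|}{2r_i}.$$
If $S_i$ is a hyperplane, the same holds with $\kappa_i(p)=\operatorname{dist}(p,S_i)$.

The problem is thus to maximize $\min_i\kappa_i/\max_i\kappa_i$ over $p\in\mathbb R^d\cup\{\infty\}$. Scaling null vectors to the form $(1,\xi)$ with $\xi\in\mathbb S^d$, we may equally use $\kappa_i(\xi)=|\langle s_i,(1,\xi)\rangle|$. The denominator never vanishes, so the optimum is attained.

### 5.1 Algorithms

**The plane.** It suffices to optimize over the closed unit disk twice: once for the input, and once for its inversion in the unit circle.

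Agarwal, Schwarzkopf and Sharir [ASS] show that the overlay of the minimization diagrams of two families of $n$ bivariate algebraic functions of constant degree has complexity $O(n^{2+\varepsilon})$, and can be built within that time. Apply this to the families $\{\kappa_i^2\}$ and $\{-\kappa_i^2\}$.

A planar vertical decomposition cuts the overlay into $O(n^{2+\varepsilon})$ cells of constant complexity. On each closed cell, the squared objective is one fixed quotient $\kappa_i^2/\kappa_j^2$. We maximize it over the part of the cell in the disk in constant time.

Degeneracies are removed by perturbing the polynomials symbolically. The perturbed objective converges uniformly on the disk, so the limit of its maximizers is a true maximizer.

**Higher dimensions.** We use a routine search of an arrangement.

**Lemma 8.** Let $Z$ be compact of dimension at most $k$, where $k\ge1$, and let $X_1,\dots,X_n$ be closed. Suppose these sets and a polynomial $g$ have constant semialgebraic complexity. In time $O(n^k\log n)$ we can maximize $g$ on $Z\cap\bigcap_iX_i$, or report that this set is empty.

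*Proof.* Let $Z_i$ be the boundary of $X_i\cap Z$ relative to $Z$. It is compact and has dimension at most $k-1$.

For $k=1$, cut $Z$ into $O(1)$ points and arcs on which $g$ is monotone. Sort the $O(n)$ points of $\bigcup_iZ_i$ along the arcs. Then sweep, maintaining the number of violated constraints.

For $k>1$, recurse on every $Z_i$. Also test one point from each of the $O(1)$ components of the set of local maxima of $g|_Z$. The function $g$ is constant on each such component.

A maximizer outside all the $Z_i$ is a local maximum on $Z$. By connectedness, its component is either wholly feasible or contains a feasible point of some $Z_i$. In both cases the optimal value is found. The time satisfies $T_k=nT_{k-1}+O(n)$. $\square$

For each $j$, let $\tau_j$ be the largest $\tau\in[0,1]$ for which some $\xi\in\mathbb S^d$ satisfies
$$\tau\kappa_j(\xi)\le\kappa_i(\xi)\le\kappa_j(\xi)\qquad\text{for all }i.$$
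Put $\tau_j=-\infty$ if there is none. Then $1/\rho^*=\max_j\tau_j$. Lemma 8 computes $\tau_j$ in time $O(n^{d+1}\log n)$.

It also tests whether $\tau_j>\tau$ in time $O(n^d\log n)$. Run it on $\mathbb S^d$ with parameter $\tau+\eta$, and resolve each constant-size test for all sufficiently small $\eta>0$.

Now use the standard random-order device [C]: process the indices in random order, and compute $\tau_j$ only if it exceeds the best value so far. This happens $O(\log n)$ times in expectation, which proves (a).

### 5.2 Two gadgets

We may use hyperplanes in hard instances. Indeed, $\rho^*$ is Möbius-invariant, and an inversion about a point on none of the surfaces turns them all into spheres. In the instances below, the point $(J,J^2,\dots,J^d)$ works for a large integer $J$. This preserves polynomial bit length, and preserves bit length $O(\log n)$ when $d=2$.

Fix an even integer $b\ge2$ and $0<\eta<1$. Put
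$$G=\Big\lceil\frac1{1-\eta}\Big\rceil,\qquad R=\frac{4Gb^2}\eta,\qquad\rho_0=\frac{R/2}{1-\eta/4}.$$

**Lemma 9.** Take a nonempty finite family of hyperplanes, each within distance $3b$ of the origin. Let $D(p)$ be the distance from $p$ to their union. Add the $O(Gb)$ spheres centered at the origin with radii $R$, $b^2/R$, and $b^2/j$ for $j=\frac1G,\frac2G,\dots,\frac b2$.

1. If $D(p)\ge1-\eta/4$ for some $p$ with $1\le|p|\le b$, then $\rho^*\le\rho_0$.
2. If $D(p)\le1-\eta$ whenever $|p|\le2b$, then $\displaystyle\rho^*\ge\frac R2\cdot\frac{1-\eta/2}{1-\eta}>\rho_0$.

*Proof.* Put $\sigma=|p|^2/b^2$ and $\theta=b^2/R^2\le\min(\eta/2,\,1/(2b^2))$. The spheres of radii $R$ and $b^2/R$ have $\kappa$-values
$$\tfrac R2|1-\theta\sigma|\qquad\text{and}\qquad\tfrac R2|\sigma-\theta|.\tag{7}$$

*Part 1.* At $p$, the hyperplanes have values in $[1-\eta/4,\,4b]$. A sphere of radius $r\in[2b,R]$ has value in $[3r/8,\,r/2]$. The smallest sphere has value in $[R/(4b^2),\,R/2]$. So all values lie in $[1-\eta/4,\,R/2]$.

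*Part 2.* At $p=\infty$ the hyperplanes stay flat and the ratio is infinite. For finite $p$, (7) gives
$$\max_i\kappa_i\ge\tfrac R2(1-\eta/2)\max(1,\sigma).$$
It remains to show $\min_i\kappa_i\le(1-\eta)\max(1,\sigma)$. For $|p|\le2b$ this follows from the hypothesis. Otherwise let $t=b^2/|p|<b/2$, and round $t$ up to a multiple $j$ of $1/G$. The sphere of radius $b^2/j$ has value
$$\sigma\,\frac{(j-t)(j+t)}{2j}\le\frac\sigma G\le(1-\eta)\sigma.\qquad\square$$

The second gadget resembles the strip constructions of Gajentaan and Overmars [GO]. Let $a$ be a unit vector, and let $A\subset[-b,b]$ be a finite set whose elements differ by at least $2$. Let $\mathcal H(a,A)$ consist of the $O(Gb)$ hyperplanes $a\cdot x=\zeta$, where $\zeta$ is either

* $\alpha\pm1$ for some $\alpha\in A$, or
* a multiple of $1/G$ in $[-2b,2b]$ at distance at least $1$ from $A$.

For $|p|\le2b$, the distance from $p$ to this family is
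$$\text{exactly }1\text{ if }a\cdot p\in A,\qquad\text{and always at most }\max\{1-\operatorname{dist}(a\cdot p,A),\ 1/G\}.\tag{8}$$

### 5.3 Part (b)

Take $b=2n$, $\eta=1/(n+1)$ and $w=2n/(n+1)$. Given $t\in[0,2n]^n$, use the lines $x_1=t_i$. Add the lines $x_1=jw$ for all integers $j\notin\{1,\dots,n\}$ with $|jw|\le3b$. Lemma 9 produces $O(n)$ circles.

If $t$ is a permutation of $(w,\dots,nw)$, then $D\le w/2=1-\eta$ for $|p|\le2b$, so $\rho^*>\rho_0$.

If two $t_i$ coincide, then the $t_i$ cut $[0,2n]$ into at most $n$ intervals. The midpoint of a longest one has $D\ge1$, so $\rho^*\le\rho_0$.

Thus $\{t:\rho^*>\rho_0\}$ has at least $n!$ components. Since $\rho^*$ is computed from an optimal $T$ in linear time, Ben-Or's theorem applies. $\square$

### 5.4 Part (c)

Let $X\subset[-U,U]$ be a set of $n$ integers, with $U=n^{O(1)}$. We first hash, as in reductions to Convolution-3SUM [P, CH].

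Choose a random prime $q\in[Q,2Q]$, where $Q=Ckn\log(2U)$ for a large constant $C$. Let $X'$ consist of the elements whose residue modulo $q$ is unique in $X$. There are $\Omega(Q/\log Q)$ primes in this range, and at most $\log(2U)/\log Q$ of them divide a given nonzero difference. So a fixed $k$-term progression survives in $X'$ with probability at least $1/2$.

Put $\mu=1/(10U)$ and
$$Y=\{t+\mu x:\ x\in X',\ t\in\{1,\dots,kq\},\ t\equiv x\pmod q\}.$$
The elements of $Y$ are multiples of $\mu$ and differ by at least $4/5$.

Take $b=10k^2q$ and $\eta=\mu/4$, so that $G=2$. Use the families
$$\mathcal H\left(\frac{(1,j)}{\sqrt{1+j^2}},\ \frac{3kY}{\sqrt{1+j^2}}\right),\qquad j=0,\dots,k-1.$$
Add the horizontal lines at integer heights in $[-2b,2b]\setminus(k,\,3kq-k)$. Write points as $p=3k(u,v)$.

*A progression gives a point with $D\ge1$.* Suppose $X'$ contains $x_0+j\delta$ for $0\le j<k$, with $\delta\ne0$. Choose $t_0\in[1,q]$ congruent to $x_0$ and $h\in[1,q-1]$ congruent to $\delta$. Put $u=t_0+\mu x_0$ and $v=h+\mu\delta$. Then $u+jv\in Y$ for every $j$, and $v\in[\frac45,q-\frac45]$. Hence $1\le|p|\le b$ and $D(p)\ge1$.

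*A point with $D>1-\mu/2$ gives a progression.* Suppose $|p|\le2b$ and $D(p)>1-\mu/2$. The horizontal lines force $v\in[\frac13,q-\frac13]$. By (8), there are $y_j=t_j+\mu x_j\in Y$ with $|u+jv-y_j|<\mu/6$.

The second differences of $(y_j)$ are multiples of $\mu$ of absolute value less than $\mu$, so they vanish. Those of $(t_j)$ are integers, and those of $(\mu x_j)$ have absolute value at most $2/5$. So both vanish, and $(x_j)$ is a progression. Moreover $|t_1-t_0-v|<1/3$, so $0<t_1-t_0<q$ and $x_0\ne x_1$.

Finally, round the lines to rational unit normals and rational offsets with $O(\log n)$ bits, changing $D$ by at most $\eta/4$ for $|p|\le2b$. Lemma 9 gives $O(n\log n)$ circles for which $\rho^*\le\rho_0$ exactly when $X'$ contains a $k$-term progression. $\square$

### 5.5 Part (d)

We reduce from finding a $d$-clique in a graph on $\{1,\dots,N\}$, where $2\le d\le N$. Let $G\ge2$ be an integer, and put
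$$\eta=1-1/G,\qquad M=4(N^2+1),\qquad b=dMN.$$
For each coordinate $i$, use $\mathcal H(e_i,\{M,2M,\dots,NM\})$. For each $i<j$, use $\mathcal H(a_{ij},A)$, where
$$a_{ij}=\frac{(N^2-1)e_i+2Ne_j}{N^2+1},\qquad A=\big\{4\big((N^2-1)u+2Nv\big):u,v\text{ adjacent}\big\}.$$
The vectors $a_{ij}$ have unit length. Lemma 9 gives $n=O(d^3N^3G)$ spheres.

If $x_1,\dots,x_d$ is a clique, then $p=Mx$ has $1\le|p|\le b$ and $D(p)=1$.

Conversely, suppose $|p|\le2b$ and $D(p)>1/G$. By (8), each $p_i$ is within $1$ of some $Mx_i$, and each $a_{ij}\cdot p$ is within $1$ of $A$. So
$$a_{ij}\cdot Mx=4\big((N^2-1)x_i+2Nx_j\big)$$
is within $1+\sqrt2<4$ of $A$, and therefore lies in $A$. The map $(u,v)\mapsto(N^2-1)u+2Nv$ is injective on $\{1,\dots,N\}^2$, as reduction modulo $N$ shows. Hence $x_i$ and $x_j$ are adjacent for all $i<j$.

By Lemma 9, $\rho^*\le2R/3$ if there is a $d$-clique, and $\rho^*\ge GR/4$ otherwise.

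Taking $G=N^C$ for a large constant $C$ makes this gap exceed $n^{1-\varepsilon}$. Taking $G=3$ gives the ETH bound, because ETH rules out $f(d)N^{o(d)}$ algorithms for $d$-clique [CHKX]. $\square$
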